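\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Direct Approach to an Asymptotic MEMS Model]{A Direct Approach to Energy Minimizers for an Asymptotic MEMS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimizers, coercivity, shape derivative, obstacle problem}
\subjclass{35J50 - 49Q10 - 49J40 - 35R35}

\begin{abstract}
An elastic plate above a ground plate with a thin dielectric coating is considered, contact being allowed. Lauren\c{c}ot, Nik, and Walker proved that the total energy of this device has a minimizer, that minimizers solve a fourth-order variational inequality, and that the electrostatic potential is of class $H^2$ in the possibly cuspidal gap. Short and self-contained proofs of all three results are given. A single comparison function shows that the energy is coercive even without self-stretching. Minimizers are thus provided by the direct method, under weaker assumptions and with no penalization or comparison principle. The variational inequality is obtained by adding and subtracting two Green formulas.
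\end{abstract}

\maketitle

\section{Introduction}

In an electrostatically actuated microelectromechanical system (MEMS), a voltage pulls an elastic plate towards a rigid one. If the rigid plate carries an insulating layer, the two may touch without a short circuit, and equilibria solve an obstacle problem coupled to a transmission problem \cite{LW19}. Letting the thickness and the permittivity of the layer tend to zero at the same rate replaces the layer by a Robin condition \cite{LNW19}. This paper concerns the limit model, whose analysis is due to Lauren\c{c}ot, Nik, and Walker \cite{LNW20}.

Let $D:=(-L,L)$ and $H>0$. The ground plate lies at height $z=-H$, and the elastic plate is the graph of a function $u:\bar D\to[-H,\infty)$. The gap, the coincidence set, and the uncovered part of the ground plate are
\begin{gather*}
\Omega(u):=\{(x,z)\in D\times\R\,:\,-H<z<u(x)\}\,,\\
\mathcal C(u):=\{x\in D\,:\,u(x)=-H\}\,,\qquad \Sigma(u):=(D\setminus\mathcal C(u))\times\{-H\}\,.
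\end{gather*}
Given functions $\sigma(x)$, $h(x,z,w)$, and $\mathfrak h(x,w)$, we write $h_u(x,z):=h(x,z,u(x))$ and $\mathfrak h_u(x):=\mathfrak h(x,u(x))$. The electrostatic potential $\psi_u$ solves
\begin{equation}\label{MBP}
\begin{aligned}
\Delta\psi_u&=0 &&\text{in }\ \Omega(u)\,,\\
\psi_u&=h_u &&\text{on }\ \partial\Omega(u)\setminus\Sigma(u)\,,\\
\partial_z\psi_u&=\sigma(\psi_u-\mathfrak h_u) &&\text{on }\ \Sigma(u)\,.
\end{aligned}
\end{equation}
The total energy is $E:=E_m+E_e$, where
\begin{align*}
E_m(u)&:=\frac\beta2\|u''\|_{L_2(D)}^2+\frac\tau2\|u'\|_{L_2(D)}^2+\frac\alpha4\|u'\|_{L_2(D)}^4\,,\\
E_e(u)&:=-\frac12\int_{\Omega(u)}|\nabla\psi_u|^2\,\rd(x,z)-\frac12\int_D\sigma\,|\psi_u(\cdot,-H)-\mathfrak h_u|^2\,\rd x\,,
\end{align*}
with $\beta>0$ and $\tau,\alpha\ge0$. Primes denote derivatives of functions of $x$ alone.

The existence of a minimizer of $E$ is proved in \cite{LNW20}. The difficult case is $\alpha=0$, for which coercivity is left open there. Instead, a penalized energy is minimized, and the minimizers are bounded by applying Boggio's comparison principle to their Euler-Lagrange equation. That equation rests in turn on the $H^2$-regularity of $\psi_u$, a $\Gamma$-convergence result using \v{S}ver\'ak's theorem, the continuity of gradient traces, and a shape derivative computed with the implicit function theorem. The same penalization is used for related models in \cite{LW20,LW22}. A second construction of minimizers, as limits of minimizers for layers of positive thickness, is given in \cite{LNW21}; for $\alpha=0$ it also relies on the Euler-Lagrange equation and the comparison argument.

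We show that the existence proof needs none of this. By Dirichlet's principle, $-E_e(u)$ is at most the energy of any function with the right boundary values. The choice made in \cite{LNW20} is $h_u$, which gives a bound quadratic in $u$. We use instead
\begin{equation}\label{comp}
(x,z)\longmapsto h\big(x,z,\max\{z,\min\{u(x),0\}\}\big)\,.
\end{equation}
This function depends on $u$ only where $-H\le u\le0$, and the integral of $|u'|^2$ over that set is at most $H\|u''\|_{L_1(D)}$. The resulting bound is linear in $\|u''\|_{L_2(D)}$ under the assumptions of \cite{LNW20} for $\alpha=0$, so $E$ is coercive. Lower semicontinuity follows by translating a test function. The complete argument consists of Sections~\ref{S31}, \ref{S4}, and~\ref{S61}.

The other two results of \cite{LNW20} also have short proofs. For the $H^2$-regularity, one application of Gau\ss' theorem and a trace inequality on a fixed rectangle give an \textit{a priori} estimate. The method of continuity then replaces the theory of corner singularities. For the Euler-Lagrange equation, we write Green's formula for two states and test both formulas with the difference of the potentials. Subtracting gives the continuity of the potential, and adding gives the derivative of $E_e$. States with and without contact are treated at once.

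Several ingredients of Section~\ref{S3} come from \cite{LNW20}: the function $\partial_z\chi-\sigma\chi$, the exponential weight removing the Robin condition, the approximation of the gap from above, and the identity \eqref{id}, which is \cite[Lemma~3.11]{LNW20}. We derive the latter by the classical boundary computation, see \cite[Chapter~3]{Gr85}. Translating test functions is a standard device for domains bounded by graphs, and comparing Green formulas is the classical route to Hadamard's variational formula \cite{Ga64}. To our knowledge, the comparison function \eqref{comp} and the coercivity it yields are new. No result from the MEMS literature is used in the proofs.

\section{Main Results}\label{S2}

The standing assumptions are those of \cite{LNW20}:
\begin{subequations}\label{hH}
\begin{gather}
\sigma\in C^2(\bar D)\,,\qquad \min_{\bar D}\sigma>0\,,\\
h\in C^2(\bar D\times[-H,\infty)^2)\,,\qquad \mathfrak h\in C^1(\bar D\times[-H,\infty))\,,\\
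\partial_zh(x,-H,w)=\sigma(x)\big[h(x,-H,w)-\mathfrak h(x,w)\big]\,,\qquad x\in D\,,\ w\ge-H\,.\label{compat}
\end{gather}
\end{subequations}
The pinned and the clamped states form the sets
$$
\bar S:=\{u\in H^2(D)\cap H_0^1(D)\,:\,u\ge-H\}\,,\qquad \bar S_0:=\{u\in\bar S\,:\,u'(\pm L)=0\}\,.
$$
The potential prescribed on the elastic plate is the restriction to its graph of the $C^2$-function
$$
\phi(x,z):=h(x,z,z)\,,
$$
which does not depend on the state.

\subsection{The Electrostatic Potential}

If $I\subset D$ is an open interval with $u>-H$ on $\bar I$, then $\Omega(u)\cap(I\times\R)$ is a Lipschitz domain, which we call a \textit{regular piece} of $\Omega(u)$. Traces are taken on regular pieces. A \textit{strong solution} to \eqref{MBP} is a harmonic function in $H^2(\Omega(u))$ whose traces satisfy the boundary conditions. As in \cite{LNW20}, the Dirichlet condition over $\mathcal C(u)$ is the convention $\psi_u(x,-H):=h(x,-H,-H)$. The first result is \cite[Theorem~2.2]{LNW20}.

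\begin{theorem}\label{T1}
Assume \eqref{hH}. Problem \eqref{MBP} has exactly one strong solution $\psi_u$ for every $u\in\bar S$. If $\|u\|_{H^2(D)}\le\kappa$ and $r\in[2,\infty)$, then
\begin{align*}
\|\psi_u\|_{H^2(\Omega(u))}+\|\partial_x\psi_u(\cdot,-H)\|_{L_2(D\setminus\mathcal C(u))}&\le C(\kappa)\,,\\
\|\partial_z\psi_u(\cdot,u)\|_{L_r(D\setminus\mathcal C(u))}&\le C(\kappa,r)\,.
\end{align*}
\end{theorem}

\subsection{Existence of Energy Minimizers}

The only growth condition we need is that, for some $K_0>0$ and $\gamma\ge1$,
\begin{equation}\label{growth}
|\nabla\phi(x,z)|^2\le K_0(1+z)^{\gamma-1}\,,\quad |\mathfrak h(x,z)|^2\le K_0(1+z)^\gamma\,,\qquad x\in\bar D\,,\ z\ge0\,.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{hH} and \eqref{growth}, with $\gamma<2$ if $\alpha=0$ and $\gamma<4$ if $\alpha>0$. Then there is $C>0$ such that
\begin{equation}\label{coer}
E(u)\ge\frac\beta4\|u''\|_{L_2(D)}^2-C\,,\qquad u\in\bar S\,,
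\end{equation}
and $E$ attains its minimum on $\bar S_0$ as well as on $\bar S$.
\end{theorem}

This contains \cite[Theorem~2.3]{LNW20}. Indeed, it is assumed there that $\mathfrak h$ is bounded and that
$$
|\partial_xh|+|\partial_zh|\le K\sqrt{\frac{1+w^2}{H+w}}\,,\qquad |\partial_wh|\le\frac K{\sqrt{H+w}}\,.
$$
Since $\nabla\phi(x,z)=(\partial_xh,\partial_zh+\partial_wh)(x,z,z)$, this gives \eqref{growth} with $\gamma=2$, which suffices for $\alpha>0$. For $\alpha=0$, the further hypotheses of \cite{LNW20} include
$$
\big(|\partial_xh|+|\partial_zh|+|\partial_wh|\big)(x,w,w)\le K\,,
$$
so that \eqref{growth} holds with $\gamma=1$.

\subsection{Euler-Lagrange Equation}

For $u\in\bar S$ we put $m_u:=\psi_u(\cdot,-H)-\mathfrak h_u$ and
$$
p_u(x):=\begin{cases}\partial_z(\psi_u-\phi)(x,u(x))\,,&x\in D\setminus\mathcal C(u)\,,\\ -\partial_wh(x,-H,-H)\,,&x\in\mathcal C(u)\,.\end{cases}
$$
The electrostatic force is
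\begin{equation}\label{g}
g(u):=\frac12(1+|u'|^2)\,p_u^2+\sigma\,m_u\,\partial_w\mathfrak h(\cdot,u)-\frac12|\nabla\phi(\cdot,u)|^2\,.
\end{equation}
Because $u'=0$ on $\mathcal C(u)$, this is the function $g(u)$ of \cite{LNW20}, both on and off the coincidence set. The next result is \cite[Theorem~2.4 and Remark~2.5]{LNW20}.

\begin{theorem}\label{T3}
Assume \eqref{hH}, let $\mathcal K$ be $\bar S_0$ or $\bar S$, and let $u$ minimize $E$ on $\mathcal K$. Then $g(u)\in L_2(D)$ and, for all $w\in\mathcal K$,
\begin{equation}\label{VI}
\int_D\Big\{\beta u''(w-u)''+\big[\tau+\alpha\|u'\|_{L_2(D)}^2\big]u'(w-u)'+g(u)(w-u)\Big\}\,\rd x\ge0\,.
\end{equation}
\end{theorem}

\begin{corollary}
Under the assumptions of Theorem~\ref{T2}, the variational inequality \eqref{VI} has a solution in $\mathcal K$.
\end{corollary}

From now on \eqref{hH} is in force. Constants may depend on $L$, $H$, and the given data without mention. We freely use the trace theorem and Gau\ss' theorem for $H^1$-functions on bounded Lipschitz domains. We also use that, on such a domain $\mathcal O\subset\R^2$, the trace operator $H^1(\mathcal O)\to L_r(\partial\mathcal O)$ is compact for every $r<\infty$. See \cite[Chapter~1]{Gr85} for these facts.

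\section{Existence and $H^2$-Regularity of the Electrostatic Potential}\label{S3}

\subsection{Variational Solution}\label{S31}

Put $Q:=D\times(-H,\infty)$. Let $W$ be the space of functions in $H^1(Q)$ with bounded support and zero trace on $\{\pm L\}\times(-H,\infty)$. For $\theta\in W$ and a.e.\ $x$, the function $\theta(x,\cdot)$ is absolutely continuous, and the traces of $\theta$ on graphs are its pointwise values. Hence, if $\theta$ vanishes for $z\ge M$, then
\begin{equation}\label{P}
\|\theta\|_{L_2(Q)}+\|\theta(\cdot,b)\|_{L_2(D)}\le C(M)\|\partial_z\theta\|_{L_2(Q)}\,,\qquad -H\le b\in C^1(\bar D)\,.
\end{equation}
For $u\in\bar S$ we introduce the closed subspace
$$
V(u):=\{\theta\in W\,:\,\theta=0\ \text{ a.e. in }\ Q\setminus\Omega(u)\}
$$
of $H^1(Q)$ and the functional
$$
\mathcal G(u)[\theta]:=\frac12\int_{\Omega(u)}|\nabla(\theta+h_u)|^2\,\rd(x,z)+\frac12\int_D\sigma\,|(\theta+h_u)(\cdot,-H)-\mathfrak h_u|^2\,\rd x\,.
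$$
By \eqref{P} and the Lax-Milgram theorem, $\mathcal G(u)$ has a unique critical point $\chi_u$ in $V(u)$, which is its minimizer. We define $\psi_u:=\chi_u+h_u$; the rest of this section shows that this is the strong solution to \eqref{MBP}. Elements of $V(u)$ have zero trace on $\mathcal C(u)\times\{-H\}$, so the convention of Section~\ref{S2} is respected, and
\begin{equation}\label{DP}
-E_e(u)=\min_{V(u)}\mathcal G(u)\,.
\end{equation}

\subsection{Traces and Green's Formula}

We work in the class
$$
\mathcal B_\kappa:=\{v\in H^2(D)\,:\,v\ge-H\,,\ v(\pm L)\ge0\,,\ \|v\|_{H^2(D)}\le\kappa\}\,,
$$
which is bounded in $C^1(\bar D)$. Given $v\in\mathcal B_\kappa$, let $d:=H+v$ be the width of the gap. The Lipschitz cutoff $\rho_\varepsilon:=\min\{1,(d/\varepsilon-1)_+\}$ localizes to finitely many regular pieces. It tends to $1$ on $D\setminus\mathcal C(v)$ as $\varepsilon\to0$, and
\begin{equation}\label{cut}
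d\,|\rho_\varepsilon'|\le C(\kappa)\,\mathbf 1_{\{0<d<2\varepsilon\}}\,.
\end{equation}

\begin{lemma}\label{Ltr}
Let $v\in\mathcal B_\kappa$ and $P\in H^1(\Omega(v))$.

\noindent\textbf{(a)} If $P(\cdot,v)=0$, then the extension of $P$ by zero belongs to $H^1(Q)$.

\noindent\textbf{(b)} If $P(\cdot,-H)=0$, then, for all $r\in[2,\infty)$ and $\delta>0$,
$$
\|P(\cdot,v)\|_{L_r(D\setminus\mathcal C(v))}\le\delta\|P\|_{H^1(\Omega(v))}+C(\kappa,r,\delta)\|P\|_{L_2(\Omega(v))}\,.
$$
\end{lemma}

\begin{proof}
In both cases $\int_{-H}^v|P|^2\,\rd z\le d^2\int_{-H}^v|\partial_zP|^2\,\rd z$ a.e. Together with \eqref{cut}, this gives $\rho_\varepsilon'P\to0$ in $L_2(\Omega(v))$, hence $\rho_\varepsilon P\to P$ in $H^1(\Omega(v))$. The function $\rho_\varepsilon P$ lives on finitely many regular pieces, so it can be extended by zero, within $H^1$, across the part of the boundary where it vanishes. The same is then true of $P$. This proves~(a).

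In case (b), the extension of $P$ by zero is of class $H^1$ on $\{x\in D\,,\ z<v(x)\}$. Set $F(x,t):=P(x,v(x)-t)$ on the fixed rectangle $\mathcal R:=D\times(0,1)$. Then
$$
\|F\|_{L_2(\mathcal R)}\le\|P\|_{L_2(\Omega(v))}\,,\qquad \|F\|_{H^1(\mathcal R)}\le C(\kappa)\|P\|_{H^1(\Omega(v))}\,,
$$
and $F(\cdot,0)=P(\cdot,v)$ on $D\setminus\mathcal C(v)$. The compactness of the trace operator on $\mathcal R$ yields Ehrling's inequality
$$
\|F(\cdot,0)\|_{L_r(D)}\le\delta\|F\|_{H^1(\mathcal R)}+C(r,\delta)\|F\|_{L_2(\mathcal R)}\,,\qquad\delta>0\,,
$$
and (b) follows.
\end{proof}

Let $X(v)$ be the space of $\chi\in H^2(\Omega(v))$ with
$$
\chi(\cdot,v)=0\,,\qquad \chi(\pm L,\cdot)=0\,,\qquad \partial_z\chi=\sigma\chi\ \text{ on }\ \Sigma(v)\,.
$$
For $\chi\in X(v)$, we differentiate the first condition and apply Lemma~\ref{Ltr}(b) to $P=\partial_z\chi-\sigma\chi$. With $q:=\partial_z\chi(\cdot,v)$, this gives
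\begin{equation}\label{q}
\begin{gathered}
\partial_x\chi(\cdot,v)=-v'q\,,\\
\|q\|_{L_r(D\setminus\mathcal C(v))}\le\delta\|\chi\|_{H^2(\Omega(v))}+C(\kappa,r,\delta)\|\chi\|_{H^1(\Omega(v))}\,.
\end{gathered}
\end{equation}
Next, if $u\in\bar S\cap\mathcal B_\kappa$, then $h_u$ and $\nabla h_u$ are bounded on $\Omega(u)$ by $C(\kappa)$, and the second derivatives of $h_u$ by $C(\kappa)(1+|u''|)$. In particular, $\|h_u\|_{H^2(\Omega(u))}\le C(\kappa)$. In view of \eqref{compat}, a function $\psi$ is thus a strong solution to \eqref{MBP} if and only if $\chi:=\psi-h_u$ satisfies
\begin{equation}\label{hom}
\chi\in X(u)\,,\qquad -\Delta\chi=\Delta h_u\,.
\end{equation}

\begin{lemma}\label{LG}
Let $u\in\bar S$ and let $\psi$ be a strong solution to \eqref{MBP}. Then $\psi=\psi_u$ and, for all $\theta\in W$,
\begin{equation}\label{G0}
\begin{split}
\int_{\Omega(u)}\nabla\psi\cdot\nabla\theta\,\rd(x,z)&+\int_{D\setminus\mathcal C(u)}\sigma\big[\psi(\cdot,-H)-\mathfrak h_u\big]\theta(\cdot,-H)\,\rd x\\
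&=\int_{D\setminus\mathcal C(u)}\big[(\partial_z\psi-u'\partial_x\psi)\,\theta\big](\cdot,u)\,\rd x\,.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hom} and Lemma~\ref{Ltr}(a), $\psi-h_u$ extends by zero to an element of $V(u)$. By \eqref{P} and \eqref{q}, the traces $\psi(\cdot,-H)$ and $\nabla\psi(\cdot,u)$ are square integrable on $D\setminus\mathcal C(u)$. All terms of \eqref{G0} therefore pass to the limit when $\theta$ is approximated by its truncations, and we may assume $\theta$ bounded.

Gau\ss' theorem on regular pieces gives \eqref{G0} with $\rho_\varepsilon\theta$ in place of $\theta$. As $\varepsilon\to0$, dominated convergence applies to every term except the one containing $\rho_\varepsilon'$. For that term, note that
$$
\int_{-H}^u|\partial_x\psi|\,\rd z\le d\,N\,,\qquad N:=|\partial_x\psi(\cdot,u)|+\int_{-H}^u|\partial_z\partial_x\psi|\,\rd z\in L_1(D\setminus\mathcal C(u))\,.
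$$
Thus, by \eqref{cut},
$$
\int_{\Omega(u)}|\rho_\varepsilon'\,\theta\,\partial_x\psi|\,\rd(x,z)\le C\|\theta\|_{L_\infty(Q)}\int_{\{0<d<2\varepsilon\}}N\,\rd x\longrightarrow0\,,
$$
and \eqref{G0} follows. For $\theta\in V(u)$ its right-hand side vanishes. Hence $\psi-h_u$ is a critical point of $\mathcal G(u)$ in $V(u)$, and so equals $\chi_u$.
\end{proof}

\subsection{$H^2$-Regularity in the Absence of Contact}

\begin{proposition}\label{Preg}
Let $v\in\mathcal B_\kappa$ with $\min v>-H$, and let $f\in L_2(\Omega(v))$. There is $\chi\in X(v)$ with $-\Delta\chi=f$ and
$$
\|\chi\|_{H^2(\Omega(v))}+\|\partial_x\chi(\cdot,-H)\|_{L_2(D)}\le C(\kappa)\|f\|_{L_2(\Omega(v))}\,,
$$
where $C(\kappa)$ does not depend on $\min v$.
\end{proposition}

\begin{proof}
We abbreviate $\Omega:=\Omega(v)$.

\smallskip
\noindent\textbf{Step 1: Transformation to a rectangle.} Let $Y$ be the space of $\Phi=\Phi(x,\eta)$ in $H^2(\mathcal R)$ with $\Phi(\pm L,\cdot)=0$ and $\Phi(\cdot,1)=\partial_\eta\Phi(\cdot,0)=0$. Let $Y_0\subset Y$ be the span of
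$$
e_{jk}(x,\eta):=\sin\frac{j\pi(x+L)}{2L}\,\cos\frac{(2k-1)\pi\eta}2\,,\qquad j,k\ge1\,.
$$
These functions form an orthogonal basis of $L_2(\mathcal R)$ and are eigenfunctions of $A_0:=\partial_x^2+H^{-2}\partial_\eta^2$. They are also orthogonal in $H^2(\mathcal R)$, with $\|e_{jk}\|_{H^2}\le C\|A_0e_{jk}\|_{L_2}$. So $A_0$ maps the closure of $Y_0$ onto $L_2(\mathcal R)$. Since $A_0$ is injective on $Y$ by Gau\ss' theorem, $Y_0$ is dense in $Y$ and $A_0:Y\to L_2(\mathcal R)$ is an isomorphism.

Define
$$
(T\Phi)(x,z):=e^{\sigma(x)(H+z)}\,\Phi\Big(x,\frac{H+z}{d(x)}\Big)\,,\qquad(x,z)\in\Omega\,.
$$
As $d\in C^1(\bar D)$ is positive, $T$ is an isomorphism between the $L_2$-spaces and between the $H^1$-spaces of $\mathcal R$ and $\Omega$. Moreover, $\partial_xT=T\mathcal D_1$ and $\partial_zT=T\mathcal D_2$, where
$$
\mathcal D_1:=\partial_x-\eta\frac{d'}d\,\partial_\eta+\eta\,d\,\sigma'\,,\qquad \mathcal D_2:=\frac1d\,\partial_\eta+\sigma\,.
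$$
The functions $d'/d$, $d\sigma'$, $1/d$, $d$, and $\sigma$ belong to $H^1(D)$, and
\begin{equation}\label{mult}
\|b\,\Phi\|_{H^1(\mathcal R)}\le C\|b\|_{H^1(D)}\|\Phi\|_{H^1(\mathcal R)}\,,
\end{equation}
because $H^1(D)\hookrightarrow L_\infty(D)$ and $H^1(\mathcal R)\hookrightarrow L_\infty(D;L_2(0,1))$. Thus a function $\Phi\in H^1(\mathcal R)$ lies in $H^2(\mathcal R)$ exactly when $\mathcal D_1\Phi$ and $\mathcal D_2\Phi$ lie in $H^1(\mathcal R)$. Since $(\partial_z-\sigma)T\Phi=T(\partial_\eta\Phi/d)$, we conclude that $T:Y\to X(v)$ is an isomorphism.

\smallskip
\noindent\textbf{Step 2: A priori estimate.} Let $\chi\in X(v)$ and $q:=\partial_z\chi(\cdot,v)$. Multiplying $\Delta\chi$ by $\chi$, integrating by parts, and using $\sigma\ge0$ and \eqref{P}, we find
\begin{equation}\label{H1}
\|\chi\|_{H^1(\Omega)}+\|\chi(\cdot,-H)\|_{L_2(D)}\le C(\kappa)\|\Delta\chi\|_{L_2(\Omega)}\,.
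\end{equation}
We claim that the Hessian $\nabla^2\chi$ satisfies
\begin{equation}\label{id}
\begin{split}
\|\nabla^2\chi\|_{L_2(\Omega)}^2&+2\int_D\sigma|\partial_x\chi(\cdot,-H)|^2\,\rd x\\
&=\|\Delta\chi\|_{L_2(\Omega)}^2+\int_D\sigma''|\chi(\cdot,-H)|^2\,\rd x+\int_Dv''q^2\,\rd x\,.
\end{split}
\end{equation}
Both sides are continuous on $X(v)$, so we may assume $\chi\in T(Y_0)$. Then $a:=\partial_x\chi$ belongs to $H^1(\Omega)\cap C(\bar\Omega)$, and $b:=\partial_z\chi$ belongs to $H^2(\Omega)\cap C^1(\bar\Omega)$. The field $(\partial_zb,-\partial_xb)$ is divergence free, so Gau\ss' theorem gives
$$
\frac12\int_\Omega\big(|\Delta\chi|^2-|\nabla^2\chi|^2\big)\,\rd(x,z)=\int_\Omega(\partial_xa\,\partial_zb-\partial_za\,\partial_xb)\,\rd(x,z)=\oint_{\partial\Omega}a\,\rd b\,,
$$
with counterclockwise orientation. On the vertical sides $b=0$, so they do not contribute, and $q(\pm L)=0$. On the bottom $b=\sigma\chi$, and the contribution is
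$$
\int_D\big[\partial_x\chi\,\partial_x(\sigma\chi)\big](\cdot,-H)\,\rd x=\int_D\Big[\sigma|\partial_x\chi|^2-\frac{\sigma''}2\chi^2\Big](\cdot,-H)\,\rd x\,.
$$
On the graph, which is traversed from right to left, $a=-v'q$ and $b=q$. Its contribution is $\int_Dv'qq'\,\rd x=-\frac12\int_Dv''q^2\,\rd x$. This proves \eqref{id}.

By \eqref{q} with $r=4$ and $\delta$ small,
$$
\int_Dv''q^2\,\rd x\le\kappa\|q\|_{L_4(D)}^2\le\frac12\|\nabla^2\chi\|_{L_2(\Omega)}^2+C(\kappa)\|\chi\|_{H^1(\Omega)}^2\,.
$$
Inserting this and \eqref{H1} into \eqref{id}, we obtain
\begin{equation}\label{apr}
\|\chi\|_{H^2(\Omega)}^2+\int_D\sigma|\partial_x\chi(\cdot,-H)|^2\,\rd x\le C(\kappa)\|\Delta\chi\|_{L_2(\Omega)}^2\,,\qquad\chi\in X(v)\,.
\end{equation}
Of $\sigma$ we have used only its nonnegativity and a bound on its $C^2$-norm.

\smallskip
\noindent\textbf{Step 3: Solvability.} We use the method of continuity, see \cite[Section~5.2]{GT01}. For $t\in[0,1]$, let $T_t$ and $A_t$ be the operators $T$ and $\mathcal D_1^2+\mathcal D_2^2$ associated with $(tv,t\sigma)$ in place of $(v,\sigma)$. Then $\Delta T_t=T_tA_t$, and $A_0$ is the isomorphism of Step~1. The widths $H+tv$ have a positive lower bound independent of $t$. By \eqref{mult}, the map $t\mapsto A_t\in\mathcal L(Y,L_2(\mathcal R))$ is thus continuous, and the norms of $T_t$ and $T_t^{-1}$ are bounded uniformly in $t$.

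Applying \eqref{apr} to $(tv,t\sigma)$, we get $\|\Phi\|_{H^2}\le c\|A_t\Phi\|_{L_2}$ for $\Phi\in Y$, where $c$ may depend on $\min v$ but not on $t$. By the Neumann series, if $A_t$ is invertible, so is every $A_s$ with $\|A_s-A_t\|<1/c$. Hence $A_1$ is invertible, and $\Delta$ maps $X(v)$ onto $L_2(\Omega)$. The asserted bound follows from \eqref{apr} and $\min\sigma>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $u\in\bar S\cap\mathcal B_\kappa$. Apply Proposition~\ref{Preg} to $v_n:=u+1/n$ and to $f:=\Delta h_u$, extended by zero outside $\Omega(u)$. The solutions $\chi_n\in X(v_n)$ satisfy
$$
\|\chi_n\|_{H^2(\Omega(v_n))}+\|\partial_x\chi_n(\cdot,-H)\|_{L_2(D)}\le C(\kappa)\,.
$$
A subsequence converges weakly in $H^2(\Omega(u))$ to some $\chi$ with $-\Delta\chi=\Delta h_u$ and $\|\chi\|_{H^2(\Omega(u))}\le C(\kappa)$. On each regular piece, the traces of $\chi_n$ and $\nabla\chi_n$ converge weakly in $L_2$. So $\chi$ inherits the Robin condition and the lateral conditions. Exhausting $D\setminus\mathcal C(u)$ by finite unions of intervals, we also get $\|\partial_x\chi(\cdot,-H)\|_{L_2(D\setminus\mathcal C(u))}\le C(\kappa)$. Finally, $\chi(\cdot,u)=0$, because
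$$
\|\chi_n(\cdot,u)\|_{L_2(D)}^2\le\frac1n\|\partial_z\chi_n\|_{L_2(\Omega(v_n))}^2\longrightarrow0\,.
$$
Thus $\chi$ solves \eqref{hom}, and $\chi+h_u$ is a strong solution to \eqref{MBP}. By Lemma~\ref{LG} it equals $\psi_u$ and is the only one. The estimates follow from those on $\chi$ and $h_u$ and from \eqref{q}. \qed

\section{Semicontinuity and Growth of the Electrostatic Energy}\label{S4}

This section uses nothing but Dirichlet's principle \eqref{DP}.

\begin{lemma}\label{Llsc}
If $u_n,u\in\bar S$ and $u_n\to u$ in $C^1(\bar D)$, then $E_e(u)\le\liminf_{n\to\infty}E_e(u_n)$.
\end{lemma}

\begin{proof}
Set $\delta_n:=\|u_n-u\|_{L_\infty(D)}$ and $\theta_n(x,z):=\chi_u(x,z+\delta_n)$. This function vanishes for $z>u(x)-\delta_n$, so $\theta_n\in V(u_n)$. By the continuity of translations, $\theta_n\to\chi_u$ in $H^1(Q)$, and the traces on $z=-H$ converge in $L_2(D)$. Furthermore, $h_{u_n}\to h_u$ in $C^1$ on bounded sets, $\mathfrak h_{u_n}\to\mathfrak h_u$ uniformly, and $\mathbf 1_{\Omega(u_n)}\to\mathbf 1_{\Omega(u)}$ a.e. Therefore
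\[
-E_e(u_n)\le\mathcal G(u_n)[\theta_n]\longrightarrow\mathcal G(u)[\chi_u]=-E_e(u)\,.\qedhere
\]
\end{proof}

For a Lipschitz function $v\ge-H$ on $\bar D$, we define
\begin{equation}\label{hat}
\hat h_v(x,z):=h\big(x,z,\max\{z,v(x)\}\big)\,,\qquad(x,z)\in\bar Q\,.
\end{equation}
This function is Lipschitz on bounded sets. It equals $h_v$ below the graph of $v$ and $\phi$ above it.

\begin{lemma}\label{Lgr}
Assume \eqref{growth}. Then
$$
-E_e(u)\le C\big(1+\|u''\|_{L_2(D)}+\|u\|_{L_\infty(D)}^\gamma\big)\,,\qquad u\in\bar S\,.
$$
\end{lemma}

\begin{proof}
Let $v:=\min\{u,0\}\in H_0^1(D)$. The function $\theta:=\hat h_v-\hat h_u$ vanishes for $z\ge u(x)$ and for $x=\pm L$, so $\theta\in V(u)$. In $\Omega(u)$ we have
$$
(\theta+h_u)(x,z)=\hat h_v(x,z)=\begin{cases}h(x,z,v(x))\,,&z<0\,,\\ \phi(x,z)\,,&z>0\,,\end{cases}
$$
and $(\theta+h_u)(x,-H)=h(x,-H,v(x))$ for $x\in D$. Whenever $h$ appears here, its arguments lie in the compact set $\bar D\times[-H,0]^2$, on which $h$ and $\nabla h$ are bounded. Hence
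$$
-E_e(u)\le\mathcal G(u)[\theta]\le C\int_D\big(1+|v'|^2+\mathfrak h_u^2\big)\,\rd x+\frac12\int_D\int_0^{u_+}|\nabla\phi|^2\,\rd z\,\rd x\,.
$$
By \eqref{growth}, the terms involving $\mathfrak h_u$ and $\phi$ are at most $C(1+\|u\|_{L_\infty(D)}^\gamma)$. Since $|v|\le H$, the remaining term satisfies
\[
\int_D|v'|^2\,\rd x=\int_Du'v'\,\rd x=-\int_Du''v\,\rd x\le H\sqrt{2L}\,\|u''\|_{L_2(D)}\,.\qedhere
\]
\end{proof}

\section{Shape Derivative of the Electrostatic Energy}\label{S5}

To compare the potentials of different states, we continue them by $\phi$ above the plate. For $v\in\bar S$, we use \eqref{hat} to define on $Q$
$$
\Psi_v:=\chi_v+\hat h_v\,,\qquad U_v:=\Psi_v-\phi\,.
$$
Then $U_v\in H^1(Q)$ equals $\psi_v-\phi$ in $\Omega(v)$ and vanishes elsewhere, and $\Psi_v(\cdot,-H)=m_v+\mathfrak h_v$ on $D$.

\begin{lemma}\label{LG1}
For $v\in\bar S$ and $\theta\in W$,
\begin{equation}\label{G1}
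\int_Q\nabla\Psi_v\cdot\nabla\theta\,\rd(x,z)+\int_D\sigma\,m_v\,\theta(\cdot,-H)\,\rd x=\Lambda_v(\theta)\,,
\end{equation}
where
$$
\Lambda_v(\theta):=\int_D(1+|v'|^2)\,p_v\,\theta(\cdot,v)\,\rd x-\int_{Q\setminus\Omega(v)}\theta\,\Delta\phi\,\rd(x,z)\,.
$$
\end{lemma}

\begin{proof}
The region above the graph of $v$ is Lipschitz even in case of contact, so
\begin{align*}
\int_{Q\setminus\Omega(v)}\nabla\phi\cdot\nabla\theta\,\rd(x,z)=&-\int_D\big[(\partial_z\phi-v'\partial_x\phi)\,\theta\big](\cdot,v)\,\rd x\\
&-\int_{Q\setminus\Omega(v)}\theta\,\Delta\phi\,\rd(x,z)\,.
\end{align*}
We add this identity to \eqref{G0} for the state $v$, and add $\int_{\mathcal C(v)}\sigma m_v\theta(\cdot,-H)\,\rd x$ to both sides. It remains to identify the factor of $\theta(\cdot,v)$ on the right. On $D\setminus\mathcal C(v)$ it is $(\partial_zU_v-v'\partial_xU_v)(\cdot,v)$, with traces taken from below. This equals $(1+|v'|^2)p_v$, since $U_v$ vanishes on the graph. On $\mathcal C(v)$ we have $v'=0$, and by \eqref{compat} the factor is
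\[
\sigma m_v-\partial_z\phi(\cdot,-H)=\big(\partial_zh-(\partial_zh+\partial_wh)\big)(\cdot,-H,-H)=p_v\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{Pder}
Let $u,w\in\bar S$ and $\vartheta:=w-u$. Then $g(u)\in L_2(D)$ and
$$
\lim_{s\to0^+}\frac{E_e(u+s\vartheta)-E_e(u)}s=\int_Dg(u)\,\vartheta\,\rd x\,.
$$
\end{proposition}

\begin{proof}
For $s\in[0,1]$ we write $v:=u+s\vartheta\in\bar S$, and we fix $M$ with $u,w\le M-1$. By Theorem~\ref{T1} and \eqref{P},
\begin{equation}\label{unif}
\|U_v\|_{H^2(\Omega(v))}+\|p_v\|_{L_4(D)}+\|m_v\|_{L_2(D)}\le C
\end{equation}
uniformly in $s$. In particular, $g(u)\in L_2(D)$. We shall use \eqref{G1} for both $u$ and $v$ with the test function
$$
\theta:=\Psi_v-\Psi_u=U_v-U_u\,,
$$
which belongs to $W$ because $u(\pm L)=v(\pm L)$. Setting $k:=\mathfrak h_v-\mathfrak h_u$, we have
\begin{equation}\label{k}
m_v-m_u=\theta(\cdot,-H)-k\,,\qquad \frac ks\longrightarrow\vartheta\,\partial_w\mathfrak h(\cdot,u)\ \text{ uniformly as }\ s\to0\,.
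\end{equation}

\smallskip
\noindent\textbf{Step 1: The right-hand sides.} Let $\vartheta_\pm:=\max\{\pm\vartheta,0\}$. Where $v\le u$ we have $U_v(\cdot,u)=0$. Where $v>u$, Taylor's formula in $z$ gives a.e.
$$
U_v(\cdot,u)=-(v-u)\,p_v+\int_u^v(z-u)\,\partial_z^2U_v\,\rd z\,.
$$
The same holds with $u$ and $v$ exchanged. Since $\theta(\cdot,u)=U_v(\cdot,u)$ and $\theta(\cdot,v)=-U_u(\cdot,v)$, the Cauchy-Schwarz inequality and \eqref{unif} yield
$$
\|\theta(\cdot,u)+s\vartheta_+p_v\|_{L_2(D)}+\|\theta(\cdot,v)-s\vartheta_-p_u\|_{L_2(D)}\le Cs^{3/2}\,.
$$
Outside $\Omega(u)$, the function $\theta$ equals $U_v$. It vanishes there unless $u<z<v$, in which case $|\theta|^2\le Cs\int_u^v|\partial_zU_v|^2\,\rd z$. Its $L_1$-norm on $Q\setminus\Omega(u)$ is thus $O(s^{3/2})$, and likewise on $Q\setminus\Omega(v)$. Consequently,
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda_u(\theta)&=-s\int_D(1+|u'|^2)\,p_up_v\,\vartheta_+\,\rd x+O(s^{3/2})\,,\\
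\Lambda_v(\theta)&=s\int_D(1+|v'|^2)\,p_up_v\,\vartheta_-\,\rd x+O(s^{3/2})\,.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Step 2: Subtracting the two formulas.} By \eqref{G1} and \eqref{unif}--\eqref{Lam},
\begin{align*}
\int_Q|\nabla\theta|^2\,\rd(x,z)&+\int_D\sigma(m_v-m_u)^2\,\rd x\\
&=\Lambda_v(\theta)-\Lambda_u(\theta)-\int_D\sigma(m_v-m_u)k\,\rd x=O(s)\,.
\end{align*}
So $\nabla\Psi_v-\nabla\Psi_u\to0$ in $L_2(Q)$ and $m_v\to m_u$ in $L_2(D)$ as $s\to0$. Now use \eqref{G1} with the fixed test function $\omega(x)\xi(z)$, where $\omega\in C_c^\infty(D)$ and $\xi$ is smooth, equal to $1$ for $z\le M-1$, and equal to $0$ for $z\ge M$. The convergences just proved give
$$
\int_D(1+|v'|^2)\,p_v\,\omega\,\rd x\longrightarrow\int_D(1+|u'|^2)\,p_u\,\omega\,\rd x\,.
$$
Since $v'\to u'$ uniformly and $p_v$ is bounded in $L_2(D)$, it follows that $p_v\rightharpoonup p_u$ in $L_2(D)$.

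\smallskip
\noindent\textbf{Step 3: Adding the two formulas.} By the definition of $\Psi_v$,
$$
-2E_e(v)=\int_D\int_{-H}^M|\nabla\Psi_v|^2\,\rd z\,\rd x+\int_D\sigma m_v^2\,\rd x-\int_D\int_v^M|\nabla\phi|^2\,\rd z\,\rd x\,.
$$
We subtract the same expression for $u$, factor the differences of squares, and use \eqref{G1} and \eqref{k}. This gives the exact identity
\begin{align*}
E_e(v)-E_e(u)=&-\frac12\big[\Lambda_u(\theta)+\Lambda_v(\theta)\big]+\frac12\int_D\sigma(m_u+m_v)k\,\rd x\\
&-\frac12\int_D\int_u^v|\nabla\phi|^2\,\rd z\,\rd x\,.
\end{align*}
Divide by $s$ and let $s\to0$. By \eqref{k}, \eqref{Lam}, and Step~2, the three terms on the right converge to
$$
\frac12\int_D(1+|u'|^2)p_u^2\,\vartheta\,\rd x\,,\quad \int_D\sigma m_u\,\partial_w\mathfrak h(\cdot,u)\,\vartheta\,\rd x\,,\quad -\frac12\int_D|\nabla\phi(\cdot,u)|^2\vartheta\,\rd x\,,
$$
respectively. Their sum is $\int_Dg(u)\vartheta\,\rd x$ by \eqref{g}.
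\end{proof}

\section{Proofs of Theorem~\ref{T2} and Theorem~\ref{T3}}

Let $\mathcal K$ be $\bar S_0$ or $\bar S$. Both sets are closed and convex in $H^2(D)$.

\subsection{Proof of Theorem~\ref{T2}}\label{S61}

For $u\in\bar S$, both $u$ and $u'$ vanish somewhere in $\bar D$, so that
$$
\|u\|_{L_\infty(D)}\le C\|u'\|_{L_2(D)}\le C\|u''\|_{L_2(D)}\,.
$$
By Lemma~\ref{Lgr},
$$
E(u)\ge\frac\beta2\|u''\|_{L_2(D)}^2+\frac\alpha4\|u'\|_{L_2(D)}^4-C\big(1+\|u''\|_{L_2(D)}+\|u'\|_{L_2(D)}^\gamma\big)\,.
$$
Young's inequality now gives \eqref{coer}. The last term is absorbed by the bending term if $\gamma<2$, and by the quartic term if $\alpha>0$ and $\gamma<4$.

A minimizing sequence in $\mathcal K$ is therefore bounded in $H^2(D)$. A subsequence converges weakly in $H^2(D)$ and strongly in $C^1(\bar D)$ to some $u_*\in\mathcal K$. Along it, $E_m$ is lower semicontinuous by convexity, and $E_e$ by Lemma~\ref{Llsc}. Hence $E(u_*)=\min_{\mathcal K}E$. \qed

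\begin{remark}
With $\psi_u$ understood as the variational solution of Section~\ref{S31}, this proof needs only $h\in C^1$ and the continuity of $\mathfrak h$ and $\sigma>0$. In particular, it does not use \eqref{compat}. The existence of minimizers without \eqref{compat} was obtained in \cite{LNW21}, under other growth conditions, by a passage to the thin layer limit.
\end{remark}

\subsection{Proof of Theorem~\ref{T3}}

Let $u$ minimize $E$ on $\mathcal K$, and let $w\in\mathcal K$. For $s\in(0,1]$ we have $u+s(w-u)\in\mathcal K$, hence
$$
\frac{E(u+s(w-u))-E(u)}s\ge0\,.
$$
By Proposition~\ref{Pder}, $g(u)\in L_2(D)$, and this quotient converges as $s\to0$ to the left-hand side of \eqref{VI}. \qed

\end{document}
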